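\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fg}{\mathfrak{g}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{Tr}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}{Corollary}[subsection]
\newtheorem{proposition}{Proposition}[subsection]
\newtheorem{lemma}{Lemma}[subsection]

\begin{document}

\begin{center}
{\large\textbf{OPTIMAL SUBELLIPTIC ESTIMATES FOR QUADRATIC DIFFERENTIAL OPERATORS}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

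\textbf{Abstract.} We determine which quadratic differential operators satisfy a global subelliptic estimate, and we compute the exact loss of derivatives. No sign is imposed on the complex-valued Weyl symbol, and nothing is assumed about its singular space. We also characterize the quadratic operators whose domain is the intersection of the domains of their real and imaginary parts. For these operators, which include all the accretive ones, a subelliptic estimate in given directions of the phase space holds if and only if an explicit pointwise inequality between symbols does. In particular, we find exactly when the exponent $2/(2k_0+1)$ of Pravda-Starov is optimal, and what replaces it otherwise.

\medskip
\noindent
\textbf{Key words.} Quadratic differential operators, subelliptic estimates, maximal estimates, Poisson brackets, Fefferman--Phong inequality.

\medskip
\noindent
\textbf{2020 AMS Subject Classification.} 35H20, 35B65, 35S05.

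\section{Introduction}

\subsection{Known facts about quadratic differential operators}

A quadratic operator is the Weyl quantization
$$q^wu(x)=\frac{1}{(2\pi)^n}\int_{\rr^{2n}}e^{i(x-y)\cdot\xi}q\Big(\frac{x+y}{2},\xi\Big)u(y)\,dy\,d\xi$$
of a complex-valued quadratic form $q$ in $X=(x,\xi)\in\rr^{2n}$. Such operators are the local models at doubly characteristic points \cite{Sj}, and they include the Fokker--Planck operators with quadratic potentials. We write $\|\cdot\|$ for the norm of $L^2(\rr^n)$ and $D(q)=\{u\in L^2: q^wu\in L^2\}$. Throughout the paper,
$$a=\re q,\qquad b=\im q,\qquad c=\{a,b\}=H_ab=\partial_\xi a\cdot\partial_xb-\partial_xa\cdot\partial_\xi b.$$
A quadratic form $e$ has a polarized form $e(\cdot\,;\cdot)$ and a Hamilton map $F_e$, related by $e(X;Y)=\sigma(X,F_eY)$, where $\sigma=d\xi\wedge dx$. Its Hamilton vector field is $H_e(X)=2F_eX$.

The subelliptic theory of quadratic operators has been developed in the accretive case $a\geq0$. In that case, set
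\begin{equation}\label{pk}
p_k(X)=\sum_{j=0}^ka(F_b^jX),\qquad V_k=p_k^{-1}(0).
\end{equation}
The subspaces $V_k$ decrease to the singular space $S$ of Hitrik and Pravda-Starov \cite{HP}. Let $k_0\leq2n-1$ be the first index with $V_{k_0}=S$. Pravda-Starov \cite{PS} proved that if $S=\{0\}$, then
\begin{equation}\label{PS}
\big\|\big(\langle X\rangle^{2/(2k_0+1)}\big)^wu\big\|\leq C\big(\|q^wu\|+\|u\|\big),\qquad u\in D(q),
\end{equation}
where $\langle X\rangle^2=1+|X|^2$. When $S$ is symplectic, he obtained the same estimate in the directions of $S^{\sigma\perp}$. Hitrik, Pravda-Starov and Viola \cite{HPV1,HPV2} gave two other proofs, and an anisotropic refinement. The strongest result known to us is due to Alphonse and Bernier \cite[Theorem~2.10]{AB}: if $a\geq0$, then, whatever the singular space,
\begin{equation}\label{AB}
\sum_{k=0}^{k_0}\big\|(1+p_k^w)^{1/(2k+1)}u\big\|\leq C\big(\|q^wu\|+\|u\|\big),\qquad u\in D(q).
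\end{equation}
These exponents are expected to be sharp in \cite{HPV1,AB}.

All these results give sufficient conditions, and all rest on the sign of $a$. We remove the sign assumption, and we give conditions which are both necessary and sufficient.

\subsection{Statement of the main results}

Let $\cQ$ be the Lie algebra of real quadratic forms, of dimension $d=n(2n+1)$. For a word $I=(e_1,\dots,e_l)$ in the letters $a$ and $b$, of length $|I|=l\geq1$, we consider the bracket
$$q_I=H_{e_1}\cdots H_{e_{l-1}}e_l\in\cQ.$$
The brackets of length at most $l$ span a space $\fg_l$. One has $\{\fg_j,\fg_l\}\subset\fg_{j+l}$, and $\fg_l=\fg_d$ for $l\geq d$. The \emph{type} $r$ of $q$ is the least integer such that the brackets of length at most $r$ have no common zero in $\rr^{2n}\setminus\{0\}$. We set $r=\infty$ if there is no such integer. We shall also need H\"ormander's bracket condition
\begin{equation}\label{H}
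X\in\rr^{2n},\ q(X)=0\ \Longrightarrow\ \{\re q,\im q\}(X)\geq0.
\end{equation}

\begin{theorem}\label{th1}
Let $q$ be any complex-valued quadratic form on $\rr^{2n}$, and let $0<s\leq1$. The estimate
\begin{equation}\label{iso}
\exists C>0,\ \forall u\in D(q),\quad\big\|\big(\langle X\rangle^{2s}\big)^wu\big\|\leq C\big(\|q^wu\|+\|u\|\big)
\end{equation}
holds if and only if $q$ satisfies \eqref{H} and $s\leq1/r$.
\end{theorem}

Consider for instance
$$q=\xi_1\xi_2+i(x_2\xi_1+x_1^2).$$
Its range is $\cc$, so no non-zero multiple of $q^w$ is accretive. Here $c=\xi_1^2+2x_1\xi_2$, and \eqref{H} holds. The common zeros of $a$, $b$, $c$ and $H_ac=2\xi_2^2$ form the $x_2$-axis, and the first bracket which does not vanish there is $H_b^5a=-40x_2^2$. Thus $r=6$, and the optimal weight is $\langle X\rangle^{1/3}$.

We turn to estimates in prescribed directions, where the type may be infinite. We define
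\begin{equation}\label{M}
M(X)=\max\Big(1,\ \max_{|I|\leq d}|q_I(X)|^{1/|I|}\Big).
\end{equation}
We call $q$ \emph{exceptional} if it is a non-zero complex multiple of
\begin{equation}\label{exc}
\eta z+i(\theta\eta+\beta z^2),\qquad\beta\{\eta,z\}<0,
\end{equation}
where $\beta\in\rr$ and $\theta,\eta,z$ are linearly independent real linear forms. These symbols violate the Nirenberg--Treves condition through a sign change of third order, which \eqref{H} may fail to detect. We call $q$ \emph{admissible} if it satisfies \eqref{H} and is not exceptional.

\begin{theorem}\label{th2}
Let $q$ be any complex-valued quadratic form on $\rr^{2n}$.

\emph{(i)} The maximal estimate
\begin{equation}\label{max}
\exists C>0,\ \forall u\in D(q),\quad\|(\re q)^wu\|+\|(\im q)^wu\|\leq C\big(\|q^wu\|+\|u\|\big),
\end{equation}
that is, the equality $D(q)=D(\re q)\cap D(\im q)$, holds if and only if $q$ is admissible.

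\emph{(ii)} Let $q$ be admissible, let $p$ be a real quadratic form, and let $0<s\leq1$. The estimate
\begin{equation}\label{dir}
\exists C>0,\ \forall u\in D(q),\quad\big\||p^w|^su\big\|\leq C\big(\|q^wu\|+\|u\|\big)
\end{equation}
holds if and only if $|p|^s/M$ is bounded on $\rr^{2n}$.

\emph{(iii)} If $q$ is not admissible, then \eqref{dir} fails for every $0<s\leq1$ and every $p\geq0$ of rank at least $3$.
\end{theorem}

The rank condition in (iii) is needed. The symbol $q=(\xi_1-ix_1)(\xi_2+ix_2)$ violates \eqref{H}, and yet $\|q^wu\|\geq\|(D_{x_1}-ix_1)u\|$, which gives \eqref{dir} with $p=x_1^2+\xi_1^2$ and $s=1/2$. We do not classify such residual estimates for non-admissible symbols.

In the accretive case, $M$ and $r$ can be read from the Hamilton map.

\begin{corollary}\label{cor}
Assume that $\re q\geq0$. Then $q$ is admissible, and \eqref{dir} holds if and only if
\begin{equation}\label{acc}
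\exists C>0,\ \forall X\in\rr^{2n},\quad|p(X)|^s\leq C\Big(1+|\im q(X)|+\sum_{k=0}^{k_0}p_k(X)^{1/(2k+1)}\Big).
\end{equation}
The estimate \eqref{iso} holds for some $s>0$ if and only if $\im q$ has no zero in $S\setminus\{0\}$. The optimal weight is then $\langle X\rangle^{2/(2k_1+1)}$, where $k_1\leq k_0$ is the least integer such that $\im q$ has no zero in $V_{k_1}\setminus\{0\}$.
\end{corollary}

Thus \eqref{AB} misses exactly the contribution of $|\im q|$ in \eqref{acc}. When $S=\{0\}$ and $k_0\geq1$, the exponent in \eqref{PS} is optimal if and only if $\im q$ vanishes somewhere in $V_{k_0-1}\setminus\{0\}$. The gap can be large. For $n\geq4$, the non-elliptic symbol
$$x_1^2+\xi_1^2+i(x_1\xi_2-x_2\xi_1)+(x_3+\dots+x_n)^2+i\sum_{j=3}^nj(x_j^2+\xi_j^2)$$
has $k_0=2n-5$ and $k_1=1$.

Theorem~\ref{th1} is a global counterpart of the theorem of Egorov and H\"ormander on subelliptic operators of principal type \cite{Eg}, \cite[Chapter~27]{Ho}. That theorem predicts the exponent $1/r$, but we do not use it. The particular feature of quadratic symbols is that the single inequality \eqref{H} suffices. Maximal estimates under a finite type condition are the subject of \cite{HN,No} and, more recently, of \cite{AMY,Mo}, and weights such as \eqref{M} are classical in that setting. Theorem~\ref{th2} assumes neither finite type nor principal type. The behaviour of $c$ on $q^{-1}(0)$ was studied by M\"uller \cite{Mu} in the case where $c$ vanishes there.

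The proofs have two parts. We first find all the estimates satisfied by the pair $(a^w,b^w)$. Sufficiency comes from the Fefferman--Phong inequality for quartic polynomials and from the estimates of Rothschild and Stein \cite{RS}. Necessity comes from Kirillov's character formula, used for microlocalization in the spirit of \cite{NV}. We then prove \eqref{max} by classifying the singular points of $q^{-1}(0)$. For accretive operators, we take \eqref{max} from \eqref{AB}.

\section{Proof of Theorem~\ref{th1}}

We write $f\lesssim g$ if $f\leq Cg$, with $C$ independent of the variables and of the large parameters $\lambda$ and $R$. We write $f\sim g$ if $f\lesssim g\lesssim f$. Set
$$\|u\|_q^2=\|q^wu\|^2+\|u\|^2,\qquad\|u\|_{a,b}^2=\|a^wu\|^2+\|b^wu\|^2+\|u\|^2.$$
Then $\|u\|_q\lesssim\|u\|_{a,b}$, and
\begin{equation}\label{id}
\|u\|_q^2=\|u\|_{a,b}^2+(c^wu,u),\qquad u\in\cS=\cS(\rr^n).
\end{equation}
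Since $\cS$ is dense in $D(q)$ (Section~\ref{weyl}), it is enough to consider all estimates on $\cS$. The two following propositions are proved in Sections~\ref{sec4} and~\ref{sec5}.

\begin{proposition}\label{prop1}
Let $q$ be any complex-valued quadratic form, let $p\in\cQ$, and let $0<s\leq1$. Then $\||p^w|^su\|\lesssim\|u\|_{a,b}$ on $\cS$ if and only if $|p|^s\lesssim M$ on $\rr^{2n}$.
\end{proposition}

\begin{proposition}\label{prop2}
If $q$ is admissible, then $\|u\|_{a,b}\lesssim\|u\|_q$ on $\cS$.
\end{proposition}

We also need a simple test on wave packets. Define
$$\mathcal B=\{X\in\rr^{2n}:q(X)=0,\ c(X)<0\},\qquad\cN=\{X\in\rr^{2n}:dq(X)=0\}.$$

\begin{lemma}\label{packets}
If $\mathcal B\neq\emptyset$, then \eqref{max} fails. If \eqref{dir} holds with $p\geq0$, then $p$ vanishes on $\mathcal B\cup\cN$, and
\begin{equation}\label{lin}
\big\||\ell^w|^su\big\|\lesssim\|u\|_q
\end{equation}
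for every real linear form $\ell$ vanishing on $p^{-1}(0)$.
\end{lemma}

\begin{proof}
Let $X_0\in\mathcal B\cup\cN$, and consider the linear form $L=dq(X_0)$. There is a non-zero $u\in\cS$ with $L^wu=0$. Indeed, either $L=0$, or $\{\re L,\im L\}<0$ and $L$ is a positive multiple of $\xi_1-ix_1$ in suitable symplectic coordinates. Let $u_\lambda$ be the phase space translate of $u$ by $\lambda X_0$. Since $q(\cdot+\lambda X_0)=q+\lambda L$, we have $\|u_\lambda\|_q=\|u\|_q$. If $X_0\in\mathcal B$, then $\|a^wu_\lambda\|\to\infty$ as $\lambda\to\infty$, so \eqref{max} fails.

If $\ell$ vanishes on $p^{-1}(0)$, then $Cp-\ell^2$ is a sum of squares of linear forms for large $C$, so $(\ell^w)^2\leq Cp^w$. The L\"owner--Heinz inequality gives $\||\ell^w|^su\|^2\lesssim\|(p^w)^su\|\,\|u\|$, and \eqref{lin} follows from \eqref{dir}. Applied to $u_\lambda$, it shows that $\||\ell^w+\lambda\ell(X_0)|^su\|$ is bounded. Hence $\ell(X_0)=0$ for all such $\ell$, and $p(X_0)=0$.
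\end{proof}

We now prove Theorem~\ref{th1}. By the standard description of the powers of the harmonic oscillator \cite{He}, \eqref{iso} is equivalent to \eqref{dir} with $p=|X|^2$.

For $X\neq0$, let $r(X)\leq\infty$ be the least length of a bracket which does not vanish at $X$. Then $r=\max_{X\neq0}r(X)$, and for fixed $X$,
\begin{equation}\label{ray}
M(tX)\sim t^{2/r(X)},\qquad t\to+\infty.
\end{equation}
Also $M\gtrsim|X|^{2/r}$, by compactness of the unit sphere. Hence $|X|^{2s}\lesssim M$ if and only if $s\leq1/r$.

If \eqref{iso} holds, Lemma~\ref{packets} gives \eqref{H}, and Proposition~\ref{prop1} gives $s\leq1/r$. Conversely, assume \eqref{H} and $s\leq1/r$. All brackets vanish on $\cN$ and $r$ is finite, so $\cN=\{0\}$. An exceptional symbol depends on only three of the $2n\geq4$ variables, so $q$ is admissible. The two propositions then give \eqref{iso}. \qed

\section{Proof of Theorem~\ref{th2}}

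Part (ii), and the sufficiency in (i), follow from the two propositions. Suppose that \eqref{H} fails. The differentials $da$ and $db$ are independent on $\mathcal B$, so $\mathcal B$ is a non-empty manifold of codimension $2$. By Lemma~\ref{packets}, \eqref{max} fails, and \eqref{dir} with $p\geq0$ forces $p$ to have rank at most $2$.

It remains to treat the symbol \eqref{exc}. Put $\nu=\{\eta,z\}$, and write $\theta=\theta_0+\alpha\eta+\alpha'z$ with $\{\theta_0,\eta\}=\{\theta_0,z\}=0$. In suitable linear symplectic coordinates, $z=x_1$, $\eta=\nu\xi_1$ and $\theta_0=x_2$, so that
$$q=(1+i\alpha')x_1\eta+i\alpha\eta^2+i(x_2\eta+\beta x_1^2).$$
Fix a non-zero $\varphi\in C_0^\infty(\rr^{n-1})$. For large $\lambda$, set
$$u_\lambda(x)=e^{-i\beta x_1^3/(3\nu x_2)}\,v\big(x_1/\sqrt{x_2}\big)\,\varphi(x_2-\lambda,x_3,\dots,x_n),\qquad v(t)=e^{(1+i\alpha')\beta t^4/(4\nu)}.$$
The function $v$ is in $\cS(\rr)$ because $\beta\nu<0$. The operator $\eta^w$ acts on the factor $v$ as $-\beta t^2+\nu x_2^{-1/2}D_t$. Up to terms which stay bounded in $\cS(\rr)$, the operators $q^w$ and $a^w$ therefore replace $v$ by
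$$x_2^{1/2}\big(\nu v'-(1+i\alpha')\beta t^3v\big)=0\qquad\text{and}\qquad-x_2^{1/2}\beta t^3v,$$
respectively. Thus $\|u_\lambda\|_q\lesssim\|u_\lambda\|$ and $\|a^wu_\lambda\|\sim\lambda^{1/2}\|u_\lambda\|$, so \eqref{max} fails. If \eqref{dir} held with $p\geq0$ of rank at least $3$, Lemma~\ref{packets} would give $p^{-1}(0)=\{x_1=\xi_1=x_2=0\}$, and then \eqref{lin} with $\ell=x_2$. This is false for $u_\lambda$. \qed

\begin{proof}[Proof of Corollary~\ref{cor}]
If $a\geq0$, then $da$ vanishes on $q^{-1}(0)$, so \eqref{H} holds. Exceptional symbols have range $\cc$, so $q$ is admissible. Let $\widetilde M$ be the expression in parentheses in \eqref{acc}. We show that $M\sim\widetilde M$.

Write $a=\sum\ell_i^2$ with real linear forms $\ell_i$, and let $\cW_k$ be the span of the $H_b^j\ell_i$, $j\leq k$. This is the space of linear forms vanishing on $V_k$, so its elements are $O(\widetilde M^{k+1/2})$. We have $H_b\cW_k\subset\cW_{k+1}$ and $H_a\cW_k\subset\cW_0$. By induction, every bracket of length $l$, except $b$ itself, is a sum of products $\ell\ell'$ with $\ell\in\cW_j$, $\ell'\in\cW_k$ and $j+k=l-1$. Hence $M\lesssim\widetilde M$.

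Conversely, let $R=M(X)$. Lemma~\ref{flow} gives first $|\ell_i(e^{tH_b}X)|\lesssim R^{1/2}$ for $|t|\leq1/R$, and then $|H_b^j\ell_i(X)|\lesssim R^{j+1/2}$. Hence $\widetilde M\lesssim M$.

By \eqref{ray}, it follows that $r(X)=1$ if $b(X)\neq0$. Otherwise $r(X)=2k+1$, where $k\leq\infty$ is the first index with $X\notin V_k$. So $r=\infty$ if $b$ has a zero in $S\setminus\{0\}$, and $r=2k_1+1$ if it has none. The two theorems now give the corollary.
\end{proof}

\section{Proof of Proposition~\ref{prop1}}\label{sec4}

Put $k=1/s$. For $R\geq1$, define
\begin{equation}\label{Phi}
\Phi_R=\sum_{|I|\leq d}R^{-2|I|}q_I^2,\qquad N_R(u)^2=\|u\|^2+\sum_{|I|\leq d}R^{-2|I|}\|q_I^wu\|^2.
\end{equation}
For $e\in\cQ$, the operator $(e^w)^2-(e^2)^w$ is a constant. Hence $(\Phi_R^wu,u)\lesssim N_R(u)^2$.

\subsection{Sufficiency}

Assume that $|p|\lesssim M^k$. If $k=1$, homogeneity gives $p^2\leq C(a^2+b^2)$, and the Fefferman--Phong inequality yields $\|p^wu\|\lesssim\|u\|_{a,b}$.

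Let $k>1$. Where $\Phi_R\leq1$, we have $M\leq R$ and so $|p|\lesssim R^k$. By homogeneity, $C\Phi_R-R^{-2k}p^2\geq0$ on $\rr^{2n}$, with $C$ independent of $R$. These quartic forms have bounded coefficients, so the Fefferman--Phong inequality gives
$$\|p^wu\|\lesssim R^kN_R(u),\qquad R\geq1,\ u\in\cS.$$
Lemma~\ref{interp}, with $P=|p^w|$ and $K=\mathrm{Id}$, concludes the proof.

\subsection{Necessity}

Assume that $\||p^w|^su\|\lesssim\|u\|_{a,b}$ and that $p/M^k$ is unbounded. Fix an integer $k'>k$. The function
$$\varpi(R)=\sup\big\{\min(|p(X)|,R^{k'}):M(X)\leq R\big\}$$
is semialgebraic, and it is not $O(R^k)$. The infimum of $|X|^2$ on the set where $M(X)\leq R$ and $|p(X)|\geq\varpi(R)/2$ is also a semialgebraic function of $R$. Such functions are asymptotic to multiples of powers of $R$ \cite[Vol.~II, Appendix~A.2]{Ho}. We thus find $\eps>0$, an integer $N\geq2$ and, for large $R$, points $X_R$ with
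\begin{equation}\label{XR}
M(X_R)\leq R,\qquad|X_R|^2\leq R^N,\qquad|p(X_R)|\geq R^{k+2\eps}.
\end{equation}
We shall reach a contradiction by estimating a trace in two ways.

\medskip
\noindent\emph{Step 1. Localization operators.}
Set $\cQ_l=\fg_l$ for $1\leq l<N$ and $\cQ_l=\cQ$ for $l\geq N$, so that $\{\cQ_j,\cQ_l\}\subset\cQ_{j+l}$. Choose a basis $e_1,\dots,e_d$ of $\cQ$ and integers $1\leq n_j\leq N$ such that $\cQ_l$ is spanned by the $e_j$ with $n_j\leq l$. The structure constants of $\cQ$ in the basis $e_{j,R}=R^{-n_j}e_j$ are bounded for $R\geq1$. For $\gamma$ in a small ball $\Omega\subset\rr^d$ centred at $0$, put
$$Z=Z_R(\gamma)=\sum_j\gamma_je_{j,R},\qquad T_R(f)=\int f(\gamma)e^{iZ^w}d\gamma,\quad f\in C_0^\infty(\Omega).$$
For $e\in\cQ$ we have $e^{iZ^w}e^we^{-iZ^w}=(\exp(H_Z)e)^w$. Duhamel's formula therefore gives
$$\partial_{\gamma_j}e^{iZ^w}=i\Big(\int_0^1\exp(tH_Z)e_{j,R}\,dt\Big)^we^{iZ^w}\qquad\text{on }\cS.$$
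In the basis $(e_{j,R})$, the matrix of $H_Z$ is linear in $\gamma$ with bounded coefficients. If $\Omega$ is small, the matrix of $\int_0^1\exp(tH_Z)dt$ thus has an inverse which is bounded in $C^\infty(\Omega)$, uniformly in $R$. Integrating by parts, we obtain
\begin{equation}\label{ibp}
e_{j,R}^wT_R(f)=T_R(f_{j,R}),
\end{equation}
where $f_{j,R}$ stays bounded in $C_0^\infty(\Omega)$ when $f$ does. By iteration, $T_R(f)$ maps $L^2$ into $\cS$. Its adjoint is of the same form, so its kernel is a Schwartz function.

Let $\cE$ be the space of families $(u_R)_{R\geq1}$ in $\cS$ such that $\|W_Ru_R\|$ is bounded for each monomial $W_R$, possibly empty, in the operators $e_{j,R}^w$. By \eqref{ibp},
\begin{equation}\label{TE}
(T_R(f_R)v_R)_{R\geq1}\in\cE
\end{equation}
whenever $(f_R)$ is bounded in $C_0^\infty(\Omega)$ and $(v_R)$ is bounded in $L^2$.

\medskip
\noindent\emph{Step 2. The order of $p$.}
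Say that $e\in\cQ$ has order $\alpha$ if $R^{-\alpha}e^w$ maps $\cE$ into itself. The elements of $\cQ_l$ have order $l$, and orders add under Poisson brackets.

Suppose that $p$ has order $\alpha>k$, and let $(u_R)\in\cE$. Then $\|(p^w)^2u_R\|\lesssim R^{2\alpha}$, and our assumption gives $\||p^w|^su_R\|\lesssim R=R^{sk}$. By H\"older's inequality for the spectral measure,
$$\|p^wu_R\|\leq\big\||p^w|^su_R\big\|^{\frac1{2-s}}\big\|(p^w)^2u_R\big\|^{\frac{1-s}{2-s}}\lesssim R^{\alpha-\delta(\alpha-k)},\qquad\delta=\frac{s}{2-s}.$$
For each monomial $W_R$, it follows that
$$\|W_Rp^wu_R\|^2\leq\|p^wu_R\|\,\|W_R^*W_Rp^wu_R\|\lesssim R^{2\alpha-\delta(\alpha-k)}.$$
So $p$ has order $k+(1-\delta/2)(\alpha-k)$. Iterating from a large value of $\alpha$, we find that $p$ has order $k+\eps$.

For $0\leq l<N$, let $\cP_l$ be the span of the forms obtained from $p$ by at most $l$ applications of $H_a$ and $H_b$. Set $\cP_l=\cQ$ for $l\geq N$. The elements of $\cP_l$ have order $k+\eps+l$, and $\{\cQ_j,\cP_l\}\subset\cP_{j+l}$ by the Jacobi identity. Choose a basis adapted to this filtration, and rescale it as in Step~1. We obtain a basis $(\pi_{j,R})$ of $\cQ$ with three properties:
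\begin{itemize}
\item $\pi_{1,R}=p$;
\item each $R^{-k-\eps}\pi_{j,R}^w$ maps $\cE$ into itself;
\item the matrix of $H_Z$ in this basis is linear in $\gamma$ with bounded coefficients.
\end{itemize}
In particular, the coordinates of $\exp(tH_Z)p$ in this basis are bounded in $C^\infty(\Omega)$, uniformly for $0\leq t\leq1$ and $R\geq1$.

\medskip
\noindent\emph{Step 3. The character formula.}
For $Z\in\cQ$ near $0$, set
$$J(Z)=\det\Big(\frac{\sinh F_Z}{F_Z}\Big)^{1/2},\qquad L_Z=\Big(\frac{\tanh F_Z}{F_Z}\Big)^{1/2}.$$
We claim that, if $\Omega$ is small and $f\in C_0^\infty(\Omega)$,
\begin{equation}\label{kir}
\tr\int f(\gamma)J(Z)e^{iZ^w}d\gamma=(2\pi)^{-n}\int\Big(\int f(\gamma)e^{iZ(X)}d\gamma\Big)dX.
\end{equation}
Indeed, $L_Z$ is an even function of $F_Z$, so it is symmetric with respect to $\sigma$. By Mehler's formula \eqref{mehler}, the Weyl symbol of $J(Z)e^{iZ^w}$ is then $(\det L_Z)e^{iZ(L_ZX)}$. The operator in \eqref{kir} has a Schwartz symbol by Step~1. We integrate this symbol against $e^{-t|X|^2}$ and change variables. The trace is then seen to equal
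$$(2\pi)^{-n}\lim_{t\to0^+}\int\Big(\int f(\gamma)e^{iZ(X)}e^{-t|L_Z^{-1}X|^2}d\gamma\Big)dX.$$
The $\gamma$-derivatives of the last exponential are bounded uniformly in $t$ and $X$. Integration by parts in the direction $|X|^2\in\cQ$ shows that, for fixed $R$, the inner integral is rapidly decreasing in $X$, uniformly in $t$. This proves \eqref{kir}.

\medskip
\noindent\emph{Step 4. Conclusion.}
By \eqref{XR}, on the ball $|X-X_R|\leq R^{-N}$ we have $|p(X)|\gtrsim R^{k+2\eps}$, and the values $e_{j,R}(X)$ are bounded uniformly in $R$. Choose $f\in C_0^\infty(\Omega)$ with $f\geq0$, $\widehat f\geq0$ and $\int f=1$. If its support is small enough, the non-negative function
$$\Theta_R(X)=\int f(\gamma)e^{iZ(X)}d\gamma$$
is at least $1/2$ on that ball.

Let $\partial_p$ be differentiation with respect to $Z$ in the direction $p$. For each $R$, it is a constant vector field in $\gamma$. We apply \eqref{kir} to $\partial_p^{2m}f$ and integrate by parts on both sides. With $A_R=\int f\,\partial_p^{2m}\big(Je^{iZ^w}\big)d\gamma$, this gives
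\begin{equation}\label{lower}
|\tr A_R|=(2\pi)^{-n}\int p(X)^{2m}\Theta_R(X)\,dX\gtrsim R^{2m(k+2\eps)-2nN}.
\end{equation}
On the other hand, the iterated Duhamel formula reads
$$\partial_p^le^{iZ^w}=i^l\,l!\int_{0<t_1<\dots<t_l<1}\big(\exp(t_1H_Z)p\big)^w\cdots\big(\exp(t_lH_Z)p\big)^w\,dt\ e^{iZ^w}.$$
By Step~2, $A_R$ is therefore a sum of a fixed number of terms $\pi_{j_1,R}^w\cdots\pi_{j_l,R}^wT_R(f_R)$, with $l\leq2m$ and $(f_R)$ bounded in $C_0^\infty(\Omega)$. Let $\mathcal H=(|X|^2)^w$. The form $|X|^2$ has order $N$, so \eqref{TE} shows that $\mathcal H^{n+1}A_R$ has operator norm $O(R^{2m(k+\eps)+(n+1)N})$. Since $\mathcal H^{-n-1}$ is of trace class, $\tr A_R$ obeys the same bound. This contradicts \eqref{lower} as soon as $2m\eps>(3n+1)N$. \qed

\section{Proof of Proposition~\ref{prop2}}\label{sec5}

Multiplying $q$ by a number of modulus one changes neither $c$, nor the two norms, nor admissibility. If one such multiple has a non-negative real part, the proposition follows from the term $k=0$ of \eqref{AB}. We exclude this case from now on, so that Lemma~\ref{class} applies.

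We identify functions on $E=\rr^{2n}/\cN$ with functions on $\rr^{2n}$ which are invariant under translation by $\cN$. This class contains $q$ and is stable under Poisson brackets. Let $|X|_E$ be the distance from $X$ to $\cN$, and set
$$\Lambda=(1+|X|_E^2)^{1/2},\qquad G_0=\Lambda^{-2}dX^2,\qquad f_\lambda(X)=f(X/\lambda).$$
Note that $\{f_\lambda,e\}=\{f,e\}_\lambda$ when $e$ is a quadratic form.

We shall prove that each $X_0\in E\setminus\{0\}$ has a neighbourhood $U\Subset E\setminus\{0\}$ with the following property: for each real $\chi\in C_0^\infty(U)$ and each $\eps>0$,
\begin{equation}\label{loc}
-\big((\chi_\lambda^2c)^wu,u\big)\leq\eps\|u\|_{a,b}^2+C_\eps\|u\|_q^2,\qquad\lambda\geq1,\ u\in\cS.
\end{equation}

\subsection{Reduction to the local estimate}

Assume \eqref{loc}. Choose finitely many functions $\chi$ as above whose squares add up to $1$ on $\{1/4\leq|X|_E\leq4\}$. Take a dyadic partition $\sum_{j\geq0}\phi_j^2=1$ on $E$, with real $\phi_j$ supported in $\{2^{j-1}\leq|X|_E\leq2^{j+1}\}$ for $j\geq1$. We apply \eqref{id} and \eqref{loc} to $\phi_j^wu$, with $\lambda=2^j$ and $\eps$ small. The part of $c$ not covered by the cutoffs vanishes near the support of $\phi_j$. The symbolic calculus therefore gives
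$$\|\phi_j^wu\|_{a,b}^2\lesssim\|\phi_j^wu\|_q^2+2^{-j}\|u\|^2.$$
For $j=0$, this holds because $a^w\phi_0^w$ and $b^w\phi_0^w$ are bounded.

The sequence $\phi=(\phi_j)$ is an $\ell^2$-valued symbol in $S(1,G_0)$. For $e\in\{a,b,q\}$, the commutator $[e^w,\phi^w]=-i\{e,\phi\}^w$ is bounded. Moreover, $(\phi^w)^*\phi^w-\mathrm{Id}$ has its symbol in $S(\Lambda^{-4},G_0)$, so $\|\phi^we^wu\|^2=\|e^wu\|^2+O(\|u\|^2)$. Summing over $j$, we get
$$\|u\|_{a,b}^2\lesssim\sum_j\|\phi_j^wu\|_{a,b}^2+\|u\|^2\lesssim\sum_j\|\phi_j^wu\|_q^2+\|u\|^2\lesssim\|u\|_q^2.$$

It remains to prove \eqref{loc} in the two cases of Lemma~\ref{class}. In case (A), we choose $U$ so that $c\geq-C|q|$ on $U$. The symbols $\chi_\lambda^2c+\eps(a^2+b^2)+C_\eps$ are then non-negative and bounded in $S(\Lambda^4,G_0)$. So \eqref{loc} follows from the Fefferman--Phong inequality.

\subsection{The local estimate in case (B)}

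We use a multiplier having the sign of the factor $\ell$, as is usual for factorized symbols (see \cite{Le}). Choose $U$ so small that, on a neighbourhood of $\overline U$, the identities \eqref{NF} hold, $H_b^2g\geq c_0>0$ and, in case (B1), $H_b^ja\neq0$. Set
$$\tau=\lambda\ell(X),\qquad\rho=(\tau^2+\omega^2)^{1/6},$$
where $\omega=\lambda$ in case (B1) and $\omega=1$ in case (B2). On $\lambda U$, \eqref{NF} gives
\begin{equation}\label{scaled}
\begin{gathered}
a=\tau g_\lambda+\mu_\lambda b,\qquad\{\tau,b\}=\lambda^2\kappa_\lambda+(\mu_1)_\lambda\tau+(\mu_2)_\lambda b,\\
\{\tau,a\}=\mu_\lambda\{\tau,b\}+\{\ell,g\}_\lambda\tau+\{\ell,\mu\}_\lambda b.
\end{gathered}
\end{equation}

\noindent\emph{Step 1. Control of $\rho$.}
We claim that for every real $\widetilde\chi\in C_0^\infty(U)$,
\begin{equation}\label{rho}
\|\rho^w\widetilde\chi_\lambda^wu\|\lesssim\|u\|_{a,b}.
\end{equation}
Let $\lambda>0$, $X\in\lambda U$ and $T=\delta/M(X)$, with $\delta>0$ small and fixed. For $|t|\leq T$, write $X_t=e^{tH_b}X$. Lemma~\ref{flow} and \eqref{scaled} give
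$$|\tau(X_t)|\,g_\lambda(X_t)\lesssim M(X).$$
The function $t\mapsto g_\lambda(X_t)$ is non-negative, and its second derivative is at least $c_0$. So it is at least $c_0t^2/2$ on one side of $0$. Hence $|\tau(X_t)|\lesssim M(X)^3$ on $[T/2,T]$ or on $[-T,-T/2]$. The second part of Lemma~\ref{flow} yields $|\tau(X)|\lesssim M(X)^3$. In case (B1), we also have $\lambda^2\lesssim|H_b^ja(X)|\lesssim M(X)^6$.

Given $R\geq1$, we apply these bounds to $(t\lambda,tX)$, with $t^4=(1+\Phi_R(X))^{-1}$. Since $M(tX)\leq R$, we obtain
$$\rho^6\lesssim R^6(1+\Phi_R)\qquad\text{on }\lambda U.$$
For $\lambda,R\geq1$, the symbols $C(1+\Phi_R)-R^{-6}\widetilde\chi_\lambda^2\rho^6$ are thus non-negative and bounded in $S(\Lambda^4,G_0)$. Moreover, $\widetilde\chi_\lambda\#\rho^6\#\widetilde\chi_\lambda-\widetilde\chi_\lambda^2\rho^6$ is bounded in $S(1,G_0)$. Since $\tau$ is linear, $\rho^w$ is the function $\rho$ of the selfadjoint operator $\tau^w$. The Fefferman--Phong inequality gives $\|(\rho^w)^3\widetilde\chi_\lambda^wu\|\lesssim R^3N_R(u)$, and Lemma~\ref{interp} proves \eqref{rho}.

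\medskip
\noindent\emph{Step 2. A symbol class.}
Let $\Sigma^m$ consist of the families of symbols $\psi(X)=\Psi(\tau,X/\lambda;\lambda)$, $\lambda\geq1$, where $\Psi(\tau,Y;\lambda)$ vanishes for $Y$ outside a fixed compact subset of $U$ and
$$|\partial_\tau^j\partial_Y^\alpha\Psi|\leq C_{j,\alpha}\,\rho^{m-3j}.$$
Consider the metric $G=\rho^{-6}d\tau^2+\lambda^{-2}dX^2$. In symplectic coordinates with $\ell=x_1$, one sees that its Planck function is $h\sim\rho^{-3}+\lambda^{-2}$, and that $G^\sigma\gtrsim d\tau^2$. The function $\rho^3$ is at least $1$ and is $1$-Lipschitz in $\tau$. Hence $G$ is slowly varying and temperate, and $\rho$ and $h$ are temperate weights, uniformly in $\lambda$. Multiplying $G$ by a constant, we may assume that $h\leq1$.

On $\lambda U$ we have $h\sim\rho^{-3}$, so $\Sigma^m\subset S(h^{-m/3},G)$. Symbols in $\Sigma^0$ thus give uniformly bounded operators. Non-negative symbols in $\Sigma^6$ give operators which are uniformly bounded from below.

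Let $\psi\in\Sigma^1$, and choose $\widetilde\chi$ with $\widetilde\chi_\lambda\psi=\psi$. As $\psi/\rho\in S(h^{-1/3}\rho^{-1},G)$, the difference $\psi-(\psi/\rho)\#\rho\#\widetilde\chi_\lambda$ is in $S(1,G)$. By \eqref{rho},
\begin{equation}\label{S1}
\|\psi^wu\|\lesssim\|u\|_{a,b},\qquad\psi\in\Sigma^1.
\end{equation}
Next, for $\psi\in\Sigma^m$ and $e\in\{a,b\}$,
\begin{equation}\label{comp}
\psi\#e-\psi e-\frac1{2i}\partial_\tau\Psi\,\{\tau,e\}\in\Sigma^m.
\end{equation}
Indeed, the expansion of $\psi\#e$ stops at second order. The terms containing a $Y$-derivative of $\Psi$ are in $\Sigma^m$. The only other term left in \eqref{comp} is $-\frac14\lambda^2e(H_\ell)\partial_\tau^2\Psi$. It vanishes in case (B2), and it is in $\Sigma^m$ in case (B1) because $\lambda^2\leq\rho^6$. Taking the real part of \eqref{comp}, we find that for real $\psi\in\Sigma^0$,
\begin{equation}\label{S0}
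\big|\big((\psi e)^wu,u\big)\big|\lesssim\|u\|_{a,b}\|u\|,\qquad e\in\{a,b\}.
\end{equation}

\noindent\emph{Step 3. The multiplier.}
The function $\varphi(\tau)=\tau\rho^{-2}$ satisfies $\varphi'=(\tau^2/3+\omega^2)\rho^{-8}>0$. Set
$$\psi=\chi_\lambda^2(1+i\mu_\lambda)\varphi(\tau)\in\Sigma^1.$$
By \eqref{comp}, the symbol $\re(\psi\#q)$ is equal, modulo $\Sigma^1$, to
$$\chi_\lambda^2\varphi\,(a-\mu_\lambda b)+\tfrac12\chi_\lambda^2\varphi'\big(\{\tau,b\}+\mu_\lambda\{\tau,a\}\big).$$
Inserting \eqref{scaled}, we obtain real symbols $\psi_0\in\Sigma^0$ and $\psi_1\in\Sigma^1$ such that
$$\re(\psi\#q)=\chi_\lambda^2\tau^2\rho^{-2}g_\lambda+\tfrac12\lambda^2\varphi'\big(\chi^2(1+\mu^2)\kappa\big)_\lambda+\psi_0b+\psi_1.$$
The second term vanishes in case (B2). In case (B1), it is a non-negative element of $\Sigma^4$. By \eqref{S1}, $|(\psi^wq^wu,u)|\lesssim\|q^wu\|\,\|u\|_{a,b}$. Using \eqref{S1} and \eqref{S0} for the last two terms, we conclude that
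\begin{equation}\label{mult}
\big((\chi_\lambda^2\tau^2\rho^{-2}g_\lambda)^wu,u\big)\lesssim\|u\|_q\|u\|_{a,b}.
\end{equation}

\noindent\emph{Step 4. Conclusion.}
By \eqref{scaled}, there are real symbols $\psi_2,\psi_3\in\Sigma^0$ with
$$\chi_\lambda^2c=\lambda^2(\chi^2\kappa g)_\lambda+\chi_\lambda^2\tau\{g,b\}_\lambda+\psi_2a+\psi_3b.$$
The first term is non-negative and bounded in $S(\Lambda^2,G_0)$, so its quantization is bounded from below. The last two terms are covered by \eqref{S0}. Since $g\geq0$ near $\overline U$, we have $|\{g,b\}|\lesssim g^{1/2}$ on $U$. Hence
$$\chi_\lambda^2\big(\tau\{g,b\}_\lambda+\eps\rho^2+C\eps^{-1}\tau^2\rho^{-2}g_\lambda\big)$$
is a non-negative element of $\Sigma^4$, and its quantization is bounded from below as well. Finally, by \eqref{S1},
$$\big((\chi_\lambda^2\rho^2)^wu,u\big)=\|(\chi_\lambda\rho)^wu\|^2+O(\|u\|^2)\lesssim\|u\|_{a,b}^2.$$
Together with \eqref{mult}, these facts give
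$$-\big((\chi_\lambda^2c)^wu,u\big)\leq C\eps\|u\|_{a,b}^2+C_\eps\|u\|_q\|u\|_{a,b},$$
with $C$ independent of $\eps$. This implies \eqref{loc}. \qed

\section{Appendix}

\subsection{Weyl calculus and sums of squares}\label{weyl}

We collect the classical results used in the paper. Let $G$ be a slowly varying, $\sigma$-temperate metric, with $h^2=\sup G/G^\sigma\leq1$. We use the expansion of the composition $\#$ in the classes $S(m,G)$, the symplectic invariance of the Weyl quantization, and the $L^2$ boundedness of operators with scalar or Hilbert-valued symbols in $S(1,G)$ \cite[Sections~18.5--18.6]{Ho}. The Fefferman--Phong inequality \cite[Theorem~18.6.8]{Ho} states that
$$0\leq f\in S(h^{-2},G)\ \Longrightarrow\ (f^wu,u)\geq-C\|u\|^2,\qquad u\in\cS.$$
The constants depend only on the structure constants of $G$ and on finitely many seminorms. For the metric $\langle X\rangle^{-2}dX^2$ one has $h=\langle X\rangle^{-2}$, so the inequality applies to polynomials of degree $4$. For $G_0$ one has $h=\Lambda^{-2}$.

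Let $\chi\in C_0^\infty(\rr^{2n})$ be equal to $1$ near $0$, and let $u\in L^2$. As $\eps\to0$, the Schwartz functions $\chi(\eps\,\cdot)^wu$ converge to $u$ in the graph norm of every quadratic operator whose domain contains $u$ \cite[pp.~425--426]{Ho2}. For $Z\in\cQ$ near $0$, Mehler's formula \cite[Theorem~4.2]{Ho2} gives the Weyl symbol of $e^{iZ^w}$ as
\begin{equation}\label{mehler}
(\det\cosh F_Z)^{-1/2}\exp\big(i\sigma(X,(\tanh F_Z)X)\big).
\end{equation}

Finally, let $Y_1,Y_2$ be smooth real vector fields on a manifold, whose iterated brackets span every tangent space. Let $O'\Subset O$ be relatively compact open sets. Iterating the estimate of Rothschild and Stein \cite[Theorem~16]{RS}, one has, for each monomial $W$ of degree at most $2m$ and each smooth $f$,
\begin{equation}\label{RS}
\|W(Y_1,Y_2)f\|_{L^2(O')}^2\leq C\sum_{j=0}^m\|(Y_1^2+Y_2^2)^jf\|_{L^2(O)}^2.
\end{equation}

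\subsection{Some technical lemmas}

\begin{lemma}\label{interp}
Let $k>1$, let $P\geq0$ be selfadjoint, and let $K$ be a bounded operator with $K\cS\subset D(P)$. With $N_R$ as in \eqref{Phi}, assume that
$$\|PKu\|\leq C_0R^kN_R(u),\qquad R\geq1,\ u\in\cS.$$
Then $\|P^{1/k}Ku\|\leq C\|u\|_{a,b}$ on $\cS$, where $C$ depends only on $q$, $k$, $C_0$ and a bound for $\|K\|$.
\end{lemma}

\begin{proof}
Let $\Delta$ be the Friedrichs extension of $1+(a^w)^2+(b^w)^2$. For $u\in\cS$ and $j\geq0$, set $u_j=\mathbf 1_{[4^j,4^{j+1})}(\Delta)u$. Then $\sum4^j\|u_j\|^2\leq\|u\|_{a,b}^2$.

Let $\Gamma$ be the connected Lie subgroup of the metaplectic group with Lie algebra $i\fg_d^w$. The left-invariant vector fields given by $ia^w$ and $ib^w$ generate this Lie algebra. We apply \eqref{RS} on $\Gamma$ to the smooth functions $\gamma\mapsto(\gamma u_j,h_\alpha)$, where $(h_\alpha)$ is the Hermite basis, and we sum over $\alpha$. Since each $\gamma$ is unitary, we find that $W(a^w,b^w)u_j$ is in $L^2$, with norm $O(4^{jm}\|u_j\|)$, whenever $W$ has degree at most $2m$. In particular,
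$$\|q_I^wu_j\|^2\leq\|(q_I^w)^2u_j\|\,\|u_j\|\lesssim4^{j|I|}\|u_j\|^2,$$
so that $N_{2^j}(u_j)\lesssim\|u_j\|$. The hypothesis extends to $u_j$ by the regularization of Section~\ref{weyl}. It gives $\|PKu_j\|\lesssim2^{jk}\|u_j\|$.

For $l\geq0$, let $\Pi_l$ be the spectral projection of $P^{1/k}$ on $[2^l,2^{l+1})$. Then
$$2^l\|\Pi_lKu\|\lesssim\sum_j\min\big(2^{l-j},2^{(j-l)(k-1)}\big)\,2^j\|u_j\|.$$
Since $k>1$, Young's inequality in $\ell^2$ concludes the proof.
\end{proof}

\begin{lemma}\label{flow}
If $|t|\leq1/M(X)$, then $M(e^{tH_b}X)\lesssim M(X)$. Moreover, for every linear form $\ell$, every $j\geq0$ and $0<|T|\leq1$,
$$|T|^j|H_b^j\ell(X)|\leq C_j\sup_{1/2\leq t\leq1}|\ell(e^{tTH_b}X)|.$$
\end{lemma}

\begin{proof}
Since $H_b\fg_l\subset\fg_{l+1}$, we have $|H_b\Phi_R|\lesssim R\Phi_R$. Gronwall's lemma with $R=M(X)$ gives the first assertion.

By the Cayley--Hamilton theorem, $t\mapsto\ell(e^{tTH_b}X)$ solves a monic linear differential equation of order $2n$, with constant coefficients which are polynomials in $T$. A solution which vanishes on $[1/2,1]$ is zero. The second assertion follows by compactness of $[-1,1]$ and of the unit sphere of Cauchy data.
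\end{proof}

The last lemma describes admissible symbols near each point of $E=\rr^{2n}/\cN$.

\begin{lemma}\label{class}
Let $q$ be admissible, and assume that $\re(\zeta q)$ takes both signs for every $\zeta\in\cc\setminus\{0\}$. Then each $X_0\in E\setminus\{0\}$ has one of the following properties.

\emph{(A)} There is $C>0$ such that $c\geq-C|q|$ near $X_0$.

\emph{(B)} After multiplication of $q$ by a number of modulus one, there are a real linear form $\ell\neq0$ on $E$ and smooth real functions $g\geq0$, $\kappa\geq0$, $\mu$, $\mu_1$, $\mu_2$ near $X_0$ such that
\begin{equation}\label{NF}
a=\ell g+\mu b,\qquad\{\ell,b\}=\kappa+\mu_1\ell+\mu_2b,
\end{equation}
and $H_b^2g(X_0)>0$. In addition, one of the following holds:
\begin{itemize}
\item[\emph{(B1)}] $H_b^ja(X_0)\neq0$ for some $j\leq5$;
\item[\emph{(B2)}] $\kappa=0$, and $q$ vanishes at the constant vector $H_\ell$.
\end{itemize}
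\end{lemma}

\begin{proof}
If $q(X_0)\neq0$, then (A) is clear. Let $q(X_0)=0$. If $da$ and $db$ are independent at $X_0$, the distance to $q^{-1}(0)$ is locally $O(|q|)$, and (A) follows from \eqref{H}. Otherwise, after a rotation of $q$, we have $da(X_0)=0$. The linear form $\eta=db(X_0)$ is then non-zero, by the definition of $E$. Put $v=H_b(X_0)=H_\eta$. Then $\eta(X_0)=\eta(v)=0$. Since $c=-H_ba$,
\begin{equation}\label{dc}
c(X_0)=0,\qquad dc(X_0)=-2a(v;\cdot),\qquad H_b^2a(X_0)=2a(v).
\end{equation}

\smallskip
\noindent\emph{Step 1. The case $a(v)\neq0$.}
Replacing $q$ by $-q$ if necessary, we may assume that $a(v)>0$. For a small $\delta>0$ and all $Y$ near $X_0$, the function $t\mapsto a(e^{tH_b}Y)$ is convex on $[0,\delta]$ and positive at $\delta$. If $b(Y)=0$ and $a(Y)<0$, it has a zero with positive derivative, which contradicts \eqref{H}. So $a\geq0$ on the hypersurface $b=0$ near $X_0$. We can therefore write $a=f+\mu b$, with $f\geq0$ and $H_b^2f(X_0)>0$. Choose $\ell$ with $\ell(X_0)>0$. Then (B) and (B1) hold with $g=f/\ell$, $\mu_1=\{\ell,b\}/\ell$ and $\kappa=\mu_2=0$.

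\smallskip
\noindent\emph{Step 2. Reduction of the case $a(v)=0$.}
We claim that $a(v;\cdot)$ vanishes on $\ker\eta$. If not, take $Y\in\ker\eta$ with $a(v;Y)>0$. Adding a multiple of $v$ to $Y$, we may assume that $a(Y)=0$. Take $Y'$ with $\eta(Y')=1$. For $X=X_0+t(Y+\alpha v)+t^2\alpha'Y'$, we have
$$t^{-2}a(X)=2\alpha\,a(v;Y)+O(t),\qquad t^{-2}b(X)=\alpha'+b(Y+\alpha v)+O(t).$$
By the implicit function theorem, $q(X)=0$ for suitable $\alpha=O(t)$ and $\alpha'=O(1)$. But \eqref{dc} gives $c(X)=-2t\,a(v;Y)+O(t^2)$, which contradicts \eqref{H}. This proves the claim.

Thus $dc(X_0)=-\nu\eta$ for some $\nu\in\rr$. The forms $a$ and $e=c+\nu b$ are then invariant under translation along $X_0$, whereas $b(X+tX_0)=b(X)+t\eta(X)$. It follows from \eqref{H} that
\begin{equation}\label{e}
e\geq0\quad\text{on the closure of }\{a=0,\ \eta\neq0\}.
\end{equation}

Suppose that $\eta$ does not divide $a$. Since $a$ is indefinite, the regular points of $a^{-1}(0)$ are dense in it, and no open piece of this hypersurface lies in $\ker\eta$. So $e\geq0$ on $a^{-1}(0)$. We conclude by the classical argument for Finsler's lemma. If $a(X)=1$ and $a(Y)=-1$, the roots $t_-<0<t_+$ of $a(X+tY)$ have product $-1$. Hence
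$$(t_+-t_-)\big(e(X)+e(Y)\big)=t_+\,e(X+t_-Y)-t_-\,e(X+t_+Y)\geq0.$$
So $e$ is bounded from below on $\{|a|=1\}$. This gives $e\geq-C|a|$, and (A) holds.

There remains the case $a=\eta z$. Here $z(X_0)=0$ because $da(X_0)=0$, and $z$ is independent of $\eta$ because $a$ is indefinite. By \eqref{dc}, $\nu=z(v)=\{\eta,z\}$. We can choose linear coordinates $(\theta,\eta,y)$ on $E$ such that $X_0=(1,0,0)$, $z$ is one of the coordinates $y$, and
\begin{equation}\label{split}
b=\theta\eta+b'(y),\qquad a=-\frac{zb'}{\theta}+\frac z\theta\,b,
\end{equation}
where $b'$ is a quadratic form. If $b'=0$, then $\eta$ divides $c$ and $|q|\geq|\theta\eta|$, so (A) holds. We assume from now on that $b'\neq0$.

\smallskip
\noindent\emph{Step 3. The form $b'$ is indefinite and not divisible by $z$.}
On functions of $y$, $H_\eta$ acts as a constant vector field $\partial$, with $\partial z=\nu$. We have
\begin{equation}\label{cc}
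c=z\,\partial b'+\{\eta,\theta\}a+\eta\{z,b\}.
\end{equation}
By \eqref{e} on $z=\eta=0$, we have $\nu b'\geq0$ where $z=0$. By \eqref{H} on $\eta=0$, we have $z\,\partial b'\geq0$ where $b'=0$. Hence $\partial(zb')\geq0$ at every zero of $zb'$. In particular, $zb'$ cannot have two consecutive simple zeros on an integral line of $\partial$.

If $\nu\neq0$, the lines through the points with $z=0$ and $b'\neq0$ fill a dense set. On such a line, $b'$ cannot have a simple zero, so $\nu b'\geq0$ there. This is impossible, since $b'$ is indefinite. Thus $\nu=0$, and $z$ is constant on each line.

If $\partial^2b'\neq0$, a line through a point with $z\neq0$ and $b'\,\partial^2b'<0$ carries exactly two zeros of $zb'$, both simple. So $\partial^2b'=0$. Then $\partial b'$ is constant on each line, and $b'$ has a zero on each line where $\partial b'\neq0$. Hence $z\,\partial b'\geq0$ everywhere.

Finally, \eqref{e} gives $\eta\{z,b\}\geq0$ on $z=0$, so $\{z,b\}=\alpha\eta+\alpha'z$ with $\alpha\geq0$. By \eqref{cc}, $c\geq-C|a|$, and (A) holds.

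\smallskip
\noindent\emph{Step 4. The form $b'$ is semidefinite or divisible by $z$.}
Write $-zb'=\ell g_0$, with $\ell$ linear in $y$ and $g_0\geq0$ quadratic in $y$, in one of the two ways
\begin{equation}\label{two}
g_0=\pm b',\ \ell=\mp z,\qquad\text{or}\qquad g_0=z^2,\ b'=-z\ell.
\end{equation}
Set $g=g_0/\theta$, $\mu=z/\theta$ and $L=\{\ell,b\}$. Then $a=\ell g+\mu b$ by \eqref{split}. Also $L(X_0)=\{\ell,\eta\}$, and
\begin{equation}\label{ccc}
c=Lg+\ell\{g,b\}+\{\mu,b\}b.
\end{equation}
We claim that $L=\kappa+\mu_1\ell+\mu_2b$ near $X_0$, where
\begin{equation}\label{alt}
\text{either}\quad\kappa\gtrsim g,\qquad\text{or}\quad\kappa=0\ \text{ and }\ L\in\rr\eta+\rr\ell.
\end{equation}
If $L(X_0)>0$, take $\kappa=L$. Assume that $L(X_0)\leq0$. We distinguish two cases.
\begin{itemize}
\item If $b'=\beta z^2$, then $L(X_0)$ is a positive multiple of $\beta\nu$. Since $q$ is not exceptional, $\nu=0$. Hence $L=\alpha\eta$ for some $\alpha\in\rr$. Note that $\ell$ divides $b'$ in this case.
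\item Otherwise, $g_0$ does not vanish identically on $\ker\ell$. By \eqref{H}, \eqref{ccc} and density, $L\geq0$ at all the points $(1,-b'(y),y)$ with $\ell(y)=0$. This function of $y$ has the minimum value $0$ at $y=0$. Hence $L=\alpha\eta+\alpha'\ell$, with $-\alpha b'\geq0$ on $\ker\ell$.
\end{itemize}
In both cases we substitute $\eta=(b-b')/\theta$. If $\ell$ divides $\alpha b'$, we take $\kappa=0$. If not, then $g_0=\pm b'$ and $\alpha\neq0$, and we take $\kappa=-\alpha b'/\theta=|\alpha|g$. This proves \eqref{alt}.

Suppose first that $g_0(v)=0$. Since $g_0\geq0$, we have $\{\eta,g_0\}=0$, and so
$$\ell\{g_0,b\}=\ell\{g_0,\theta\}\eta+\ell\{g_0,b'\}.$$
By \eqref{two}, the first term is divisible by $\eta z=a$, and the second is a constant multiple of $\ell g_0$. Since $\ell g=O(|q|)$ near $X_0$, \eqref{ccc} gives $c=\kappa g+O(|q|)$. So (A) holds.

Suppose now that $g_0(v)>0$. Then $H_b^2g(X_0)=2g_0(v)>0$, and it remains to check (B1) or (B2). In the first case of \eqref{alt}, consider the curve $e^{tH_b}X_0$. Along it, $b=0$, $g\gtrsim t^2$ and $d\ell/dt=-\kappa-\mu_1\ell$, with $\ell=0$ at $t=0$. Thus $|\ell|\gtrsim|t|^3$ and $|a|\gtrsim|t|^5$ for small $t$, which gives (B1). In the second case, $\{\ell,\eta\}=L(X_0)=0$. Hence $a(H_\ell)=\{\ell,\eta\}\{\ell,z\}=0$ and $2b(H_\ell)=\{\ell,L\}=0$, which gives (B2).
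\end{proof}

\end{document}
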